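\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\sg}{\mathbf{B_n}(\mathbb{Z}[1/p])}
\newcommand{\Bb}{\mathbf{\overline{B}_n}}
\newcommand{\U}{\mathbf{U_n}}
\newcommand{\QI}{\mathcal{QI}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\stmt}[2]{\bigskip\noindent\textbf{#1} \emph{#2}\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\done}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{An elementary computation of the quasi-isometry group of $\sg$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wortman showed that for $n\geq 3$ the quasi-isometry group of the solvable
group $\sg$ is, up to index two, the product of the real and $p$-adic
upper-triangular subgroups of $\mathbf{PGL_n}$. His proof rests on the
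quasi-isometric rigidity of higher rank symmetric spaces and Euclidean
buildings. We give a short, self-contained proof that needs neither rigidity
theorem. Their place is taken by a growth estimate and by the geometry of
points and lines in a plane.
\end{abstract}

Fix a prime $p$. Write $\mathbf{B_n}$ for the group of upper-triangular
matrices in $\mathbf{SL_n}$, and $\Bb$ for the corresponding algebraic subgroup
of $\mathbf{PGL_n}$. For a field $k$, then, $\Bb(k)$ consists of the invertible
upper-triangular matrices over $k$ modulo scalars. The quasi-isometries of a
space, taken up to bounded distance, form a group denoted by $\QI$. Our purpose
is to give a new proof of the main result of \cite{Wo}.

\stmt{Theorem A. (Wortman)}{For every $n\geq 3$,
$$\QI\big(\sg\big)\cong\Big(\Bb(\R)\times\Bb(\Qp)\Big)\rtimes\Z/2\Z .$$}

\noindent Here $\Z/2\Z$ acts on both factors through the
$\mathbb{Q}$-automorphism $\theta(g)=\omega\,(g^{T})^{-1}\omega$ of
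$\mathbf{PGL_n}$, where $\omega$ is the antidiagonal permutation matrix.

\head{What's new about this proof.} Wortman models $\sg$ by a union of
symmetric spaces that fibers over a Euclidean building. He quotes a theorem of
Whyte to see that quasi-isometries preserve the fibers. He then applies both
cases of the following deep result \cite{KL}.

\stmt{Theorem B. (Kleiner-Leeb)}{Let $n\geq 3$. Each quasi-isometry of the
symmetric space of $\mathbf{SL_n}(\R)$, or of the Euclidean building of
$\mathbf{SL_n}(\Qp)$, lies within bounded distance of an isometry.}

We use neither Theorem B nor the theory of asymptotic cones and quasiflats
behind it, and we prove the case of Whyte's theorem that we need. Only standard
background is quoted: the Milnor-\v{S}varc lemma, first properties of the
building, barycenters in CAT(0) spaces, and locally finite homology.

The reason that Theorem B can be avoided is that the fibers carry a great deal
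of information. A point of the model has a real unipotent coordinate, a
$p$-adic unipotent coordinate, and a height in $\Z^{n-1}$. Passing from one
fiber to another stretches the simple root subgroups by amounts that record the
change of height. This forces a quasi-isometry to preserve height, up to a
permutation of coordinates and a bounded error. It follows quickly that the
quasi-isometry is given by one bijection of each unipotent group, and that
these bijections respect the cosets of the simple root subgroups. When $n=3$
these cosets are the points and the nonvertical lines of a plane. A single
calculation then finishes the proof over both fields.

\head{Baumslag-Solitar groups.} The passage from fibers to heights to a pair of
boundary maps is due to Farb-Mosher, who used it in \cite{FM1} to settle the
case $n=2$.

\stmt{Theorem C. (Farb-Mosher)}{With $\mathrm{Bilip}$ denoting the group of
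bilipschitz homeomorphisms,
$$\QI\big(\mathbf{B_2}(\Z[1/p])\big)\cong
\mathrm{Bilip}(\R)\times\mathrm{Bilip}(\Qp).$$}

\noindent They also recover height from the stretching of fibers in \cite{FM2}.
The main point of the present paper is that their plan can be carried through
for all $n$ by elementary means. The key step is Lemma 3.2(a).

\head{Relationship with other work.} The space $X$ of Section 1.3 and the
quasi-isometries of Section 2 are those of \cite{Wo}, in other coordinates. The
homological argument of Section 3.1 is Whyte's. It is presented as Theorem 14
of \cite{Mo}, where a related proposal of Kleiner is also recorded; see also
\cite{Wh}. Lemma 3.4(a) is a form of the classical fundamental theorem of
affine geometry. The rigidity of maps that preserve root directions, of which
Lemma 3.4(b) is an easy global instance, has been studied in \cite{CDKR}, and
through incidence geometry in \cite{CCDEM} and in Section 4 of \cite{KMX}. The
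factorials in the norm of Section 1.2 are borrowed from the theory of rough
paths \cite{Ly}.

\head{Notation.} The letter $k$ stands for $\R$ or $\Qp$, with its usual
absolute value. We put $r=n-1$ and $\one=(1,\dots,1)\in\Z^r$. The group of
unipotent upper-triangular matrices is $\U$. For $j<l$, let $x_{jl}(s)$ be the
elementary matrix with $s$ in position $(j,l)$, and let $x_i=x_{i,i+1}$. The
\emph{simple root subgroups} $U_i=x_i(k)$, for $1\leq i\leq r$, generate
$\U(k)$. The group on the right side of Theorem A is called $\Lambda$.

\head{Outline of paper.} Section 1 replaces $\sg$ with a locally compact group
$G$. Section 2 embeds $\Lambda$ in $\QI(G)$, and Section 3 shows that the
embedding is onto. Section 4 observes that Theorem C has been proved along the
way.

\section{A model for $\sg$}

\subsection{Description of the model}

For $a\in\Z^r$, let $\tau_a\in\mathbf{PGL_n}(\mathbb{Q})$ be the diagonal
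element whose $i$-th entry is $p^{a_i}$ times its $(i+1)$-st. Conjugation by
$\tau_a$ is an automorphism $\delta_a$ of $\U(k)$ that multiplies the $(j,l)$
entry by $p^{a_j+\dots+a_{l-1}}$. Define
$$G=\big(\U(\R)\times\U(\Qp)\big)\rtimes_\delta\Z^r .$$
The \emph{height} of $g=(u,v,a)\in G$ is $h(g)=a$. We identify $\U(\R)$ with
the normal subgroup $N=\{(u,1,0)\}$, and we call the cosets of $N$
\emph{fibers}.

The ring $\Z[1/p]$ is a cocompact lattice in $\R\times\Qp$. Working one
superdiagonal at a time, we see that $\U(\Z[1/p])$ is a cocompact lattice in
$\U(\R)\times\U(\Qp)$. The matrices in $\sg$ with positive diagonal form a
finite-index subgroup $\U(\Z[1/p])\rtimes_\delta L$, where $L$ has finite index
in $\Z^r$. This finitely-generated group is therefore a cocompact lattice in
$G$.

Give $G$ the left-invariant word metric of a compact generating set. Its
bounded sets are the relatively compact ones, and the Milnor-\v{S}varc lemma
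(see \cite{CH}) yields
\begin{equation}\label{model}
\QI\big(\sg\big)\cong\QI(G).
\end{equation}

\subsection{Metrics on the unipotent groups}

For $u\in\U(k)$, let
\begin{equation}\label{norm}
\|u\|=\max_{j<l}\ \max_{\pm}\
\Big((l-j)!\,\big|(u^{\pm1})_{jl}\big|\Big)^{1/(l-j)} .
\end{equation}
Let $J$ be the real matrix with ones just above the diagonal and zeros
elsewhere. Then $\|u\|\leq\rho$ says that the entries of $u$ and $u^{-1}$ are
bounded in absolute value by those of $e^{\rho J}$. Since
$e^{\rho J}e^{\rho'J}=e^{(\rho+\rho')J}$, we have $\|uu'\|\leq\|u\|+\|u'\|$.
So for each $a\in\Z^r$,
$$d_a(u,u')=\|\delta_{-a}(u^{-1}u')\|$$
is a left-invariant metric on $\U(k)$. It induces the usual topology, and its
closed balls are compact. Directly from the definition,
\begin{equation}\label{scale}
d_{a+m\one}=|p|^{-m}d_a,\qquad
d_a\big(1,x_i(s)\big)=|p^{-a_i}s|,\qquad
d_a\leq p^{\max_i|a_i-a_i'|}\,d_{a'} .
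\end{equation}

The next lemma is all that we need to know about the word metric. We will often
use it without comment.

\stmt{Lemma 1.2(a).}{On any family of pairs $(u,v,a),(u',v',a')\in G$, the
distance is bounded if and only if $d_a(u,u')$, $d_a(v,v')$ and $a'-a$ are all
bounded.}

\pf We have $(u,v,a)^{-1}(u',v',a')=
\big(\delta_{-a}(u^{-1}u'),\,\delta_{-a}(v^{-1}v'),\,a'-a\big)$. \done

\stmt{Lemma 1.2(b).}{Each $u\in N$ is a product of $O(\|u\|+1)$ elements of
norm at most $1$.}

\pf The matrix $u$ is the product of the $x_{jl}(u_{jl})$, taken row by row
from the bottom. Each $x_{jl}(s)$ is an iterated commutator of the elements
$x_i(\pm|s|^{1/(l-j)})$ with $j\leq i<l$. Hence $u$ is a product of a bounded
number of elements $x_i(t)$ with $|t|\leq\|u\|$. Cut each of these into at most
$\|u\|+1$ pieces of norm at most $1$. \done

\subsection{A contractible version of the model}

This subsection is needed only for Section 3.1.

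Let $Y$ be the Euclidean building of $\mathbf{PGL_n}(\Qp)$; see \cite{AB}. It
is a locally finite $r$-dimensional simplicial complex with a complete CAT(0)
metric, and $\mathbf{PGL_n}(\Qp)$ acts on it properly and cocompactly by
isometries. Its apartments are subcomplexes isometric to $\R^r$. By the Iwasawa
decomposition, the closed subgroup $\{v\tau_a\}\cong G/N$ is cocompact in
$\mathbf{PGL_n}(\Qp)$. Consequently $G$ acts properly and cocompactly on
$$X=N\times Y\qquad\text{by}\qquad
(u,v,a)(w,y)=\big(u\,\delta_a(w),\,v\tau_ay\big).$$

Choose a compact set $D$ with $GD=X$, and for each $x\in X$ choose $q(x)\in G$
with $x\in q(x)D$. We keep the product topology on $X$, but we measure
distances by pulling back the word metric along $q$. By properness, a family of
subsets of $X$ has bounded diameters exactly when its members can be translated
by $G$ into a single compact set. For a fixed $o\in X$, the orbit map
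$g\mapsto go$ is a quasi-isometry.

\stmt{Lemma 1.3(a).}{Let $\Phi$ be a quasi-isometry of $X$ with quasi-inverse
$\Psi$. After being moved a bounded distance, $\Phi$ and $\Psi$ are continuous
and proper, and $\Phi\Psi$ is properly homotopic to the identity.}

\pf Matrix entries identify $N$ with a Euclidean space. In $N$ and in $Y$,
finitely many weighted points have a barycenter. It depends continuously on the
points and weights, and it lies in each closed ball containing the points
\cite{St}. Take barycenters in $X$ factor by factor. They commute with $G$,
which acts affinely on $N$ and isometrically on $Y$. Therefore the distance
from a finite set to any of its barycenters is bounded in terms of the diameter
of the set.

Take a locally finite partition of unity $\{\rho_j\}$ on $X$ whose supports
have bounded diameters, and pick $z_j$ in the support of $\rho_j$. Replace
$\Phi(x)$ with the barycenter of the points $\Phi(z_j)$ with weights
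$\rho_j(x)$, and do the same for $\Psi$. The new maps are continuous
quasi-isometries, hence proper. The weighted barycenters of $x$ and
$\Phi\Psi(x)$ give a homotopy that moves points a bounded distance, so it is
proper as well. \done

\stmt{Lemma 1.3(b).}{There are apartments $F_1,F_2\subseteq Y$ such that, for
every $R$, the $R$-neighborhoods of $F_1$ and $F_2$ have bounded intersection.}

\pf Let $F_1$ be the apartment on which the diagonal subgroup $T$ of
$\mathbf{SL_n}(\Qp)$ acts cocompactly, and fix $y\in F_1$. Let $F_2=cF_1$,
where $c\in\mathbf{SL_n}(\Qp)$ has no zero entry. Suppose that $s,t\in T$ and
that $sy$ and $cty$ are a bounded distance apart. Then the entries
$s_i^{-1}c_{ij}t_j$ of $s^{-1}ct$ are bounded, so
$\max_j|t_j|=O(\min_i|s_i|)=O(1)$, because $\det s=1$. Thus $t$ lies in a
compact subset of $\mathbf{SL_n}(\Qp)$. \done

\section{Algebraic quasi-isometries of the model}

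A permutation $\sigma$ of $\{1,\dots,r\}$ acts on $\Z^r$ by
$(\sigma a)_{\sigma(i)}=a_i$. A \emph{product map} of $G$ is a map
$$(u,v,a)\mapsto\big(f_\infty(u),\,f_p(v),\,\sigma a\big),$$
where $f_\infty$ and $f_p$ are any self-maps of $\U(\R)$ and $\U(\Qp)$.

\stmt{Lemma 2(a).}{Two product maps at bounded distance are equal.}

\pf Let the maps be $(f_\infty,f_p,\sigma)$ and $(f'_\infty,f'_p,\sigma')$.
Since $\sigma a-\sigma'a$ is bounded, $\sigma=\sigma'$. Over either field,
$d_{m\one}(f(u),f'(u))=|p|^{-m}d_0(f(u),f'(u))$ is bounded as $m$ ranges over
$\Z$, so $f(u)=f'(u)$. \done

Each $\beta\in\Bb(k)$ is uniquely $w\tau$ with $w\in\U(k)$ and $\tau$ diagonal.
The rule $\beta\cdot u=w\tau u\tau^{-1}$ defines an action of $\Bb(k)$ on
$\U(k)$. The action is faithful, because $w=\beta\cdot1$ and $\tau$ is
determined by how it scales the $U_i$.

\stmt{Lemma 2(b).}{For $n\geq3$, the group $\Lambda$ embeds in $\QI(G)$.}

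\pf Let $(\beta_\infty,\beta_p)\in\Bb(\R)\times\Bb(\Qp)$ act on $G$ by
\begin{equation}\label{action}
(u,v,a)\mapsto(\beta_\infty\cdot u,\ \beta_p\cdot v,\ a).
\end{equation}
Diagonal conjugations commute with every $\delta_a$. So this map is an
automorphism of the topological group $G$ followed by a left translation, and
hence it is a quasi-isometry.

Let $\sigma_0$ be the reversal $i\mapsto n-i$. Since
$\theta(\tau_a)=\tau_{\sigma_0a}$, the involution
$$\Theta(u,v,a)=\big(\theta(u),\theta(v),\sigma_0a\big)$$
is also an automorphism of $G$. As
$\theta(\beta\cdot u)=\theta(\beta)\cdot\theta(u)$, these maps combine to give
an action of $\Lambda$ on $G$ by product maps. The action is faithful, since
$\sigma_0$ is nontrivial for $n\geq3$. Now apply Lemma 2(a). \done

\section{Arbitrary quasi-isometries of the model}

Fix a quasi-isometry $\phi$ of $G$ and a quasi-inverse $\psi$. Whatever we
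prove about $\phi$ holds for $\psi$ too. The first two coordinates of $\phi$
are written $\phi_\infty$ and $\phi_p$, and likewise for $\psi$. Unless we say
otherwise, the constants implicit in ``near'', ``bounded'' and $O(\cdot)$
depend only on $\phi$, $\psi$ and the choices made in Section 1.

\subsection{Fibers are preserved}

\stmt{Lemma 3.1(a).}{For every $g\in G$, each point of $\phi(gN)$ is near
$\phi(g)N$.}

\pf Use the orbit map to transfer $\phi$ and $\psi$ to maps $\Phi$ and $\Psi$
of $X$ as in Lemma 1.3(a). Divide $X$ into cells, each the product of a cell of
the unit cubical grid in $N$ with a simplex of $Y$.

Consider the locally finite homology of $X$ with $\Z/2\Z$ coefficients. It is
functorial for proper maps, invariant under proper homotopy, and computed by
possibly infinite cellular chains \cite{HR}. A class $z$ in the top degree
$\dim X$ is represented by exactly one cellular cycle. Let $|z|$ be the union
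of the closed cells of that cycle. We make two observations.

\begin{quote}
(\emph{i}) \emph{The set $|z|$ is $N$-invariant.} Let $C$ be an $r$-simplex of
$Y$, and let $Q,Q'$ be top-dimensional cubes sharing a facet. The only top
cells containing $(Q\cap Q')\times C$ are $Q\times C$ and $Q'\times C$. A cycle
contains both or neither, so $|z|$ is a union of sets $N\times C$.

(\emph{ii}) \emph{We have $|\Phi_*z|\subseteq\Phi(|z|)$, and likewise for
$\Psi$.} The class $\Phi_*z$ is carried by the closed set $\Phi(|z|)$, so it
vanishes in the local homology $H_{\dim X}(X,X-\{x\})$ at each $x$ outside that
set. But a cellular cycle is nonzero in local homology at the interior points
of its cells.
\end{quote}

Let $F$ be any apartment. Then $E=N\times F$ equals $|z|$ for a top class $z$.
Put $S=|\Psi_*z|$. Since $\Phi_*\Psi_*z=z$, observation (\emph{ii}) gives
$$S\subseteq\Psi(E)\qquad\text{and}\qquad E\subseteq\Phi(S).$$
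Suppose that $\Phi(x)$ is near $E$. By the second inclusion, $x$ is near $S$.
By (\emph{i}), so is $ux$ for every $u\in N$. By the first inclusion,
$\Phi(ux)$ is near $\Phi\Psi(E)$, and hence near $E$. None of the constants
depend on $F$, $x$ or $u$.

Now let $\gamma=\phi(g)$ and $x=go$. The point $\Phi(x)$ is near $\gamma o$,
and therefore near both $N\times\gamma F_1$ and $N\times\gamma F_2$. By the
last paragraph, the same is true of $\phi(ug)o$ for all $u\in N$. Lemma 1.3(b)
now bounds the $Y$-coordinate of $\gamma^{-1}\phi(ug)o$. As $G/N$ acts properly
on $Y$, the element $\gamma^{-1}\phi(ug)$ is bounded modulo $N$. This proves
the lemma, since $Ng=gN$. \done

\subsection{Height is preserved up to a permutation}

\stmt{Lemma 3.2(a).}{There is a permutation $\sigma$ such that
$h(\phi(g))=\sigma h(g)+O(1)$ for all $g\in G$.}

\pf Fix $i$, and for $t>0$ let $w_t=\phi_\infty(x_i(t))$. We will estimate
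$d_b(1,w_t)$ from below and from above.

\smallskip\noindent\emph{Lower bound.} By Lemma 3.1(a), $\phi(N)$ and $\psi(N)$
stay near $N$. So on $N$, the maps $\phi$ and $\psi$ are a bounded distance
from $\phi_\infty$ and $\psi_\infty$. It follows that $\psi_\infty(w_t)$ is
near $x_i(t)$, and that $\psi_\infty$ sends steps of $d_0$-length at most $1$
in $N$ to steps of bounded $d_0$-length. By Lemma 1.2(b),
$$t=\|x_i(t)\|\leq\|\psi_\infty(w_t)\|+O(1)=O\big(\|w_t\|+1\big).$$
Thus there is an $\varepsilon>0$ with $\|w_t\|\geq\varepsilon t$ for all large
$t$. Restrict to a sequence $t\to\infty$ along which the maximum (\ref{norm})
defining $\|w_t\|$ is attained at one and the same position $(j,l)$. Let
$$\mu_i(b)=\frac{b_j+\dots+b_{l-1}}{l-j}.$$
Looking only at that position, we find that
\begin{equation}\label{lower}
d_b(1,w_t)\geq\varepsilon\,p^{-\mu_i(b)}\,t\qquad\text{for every }b\in\Z^r .
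\end{equation}

\smallskip\noindent\emph{Upper bound.} Fix $g=(1,v,a)$, and let $b=h(\phi(g))$
and $g_t=x_i(t)g=(x_i(t),v,a)$. By (\ref{scale}), we can travel from $g$ to
$g_t$ inside the fiber $gN$ in at most $p^{-a_i}t+1$ bounded steps. By Lemma
3.1(a), the image of this path stays at height $b+O(1)$. Each step therefore
moves $\phi_\infty$ a bounded $d_b$-distance, so
$$d_b\big(\phi_\infty(g),\phi_\infty(g_t)\big)=O\big(p^{-a_i}t+1\big).$$
The distance from $x_i(t)$ to $g_t=x_i(t)g$ does not depend on $t$. Hence
$d_b(\phi_\infty(g_t),w_t)$ has a bound that depends on $g$ but not on $t$.
Altogether,
\begin{equation}\label{upper}
d_b(1,w_t)\leq K\,p^{-a_i}\,t+C_g ,
\end{equation}
where $C_g$ is independent of $t$, and $K$ is independent of both $t$ and $g$.

\smallskip\noindent\emph{Comparison.} Divide (\ref{lower}) and (\ref{upper}) by
$t$ and let $t\to\infty$. The term $C_g$ disappears, leaving
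$a_i\leq\mu_i(b)+O(1)$. Let $P$ be the matrix with rows $\mu_1,\dots,\mu_r$.
Its entries are nonnegative and its rows sum to $1$. Let $P'$ be the
corresponding matrix for $\psi$. Every fiber contains a point $(1,v,a)$, so
Lemma 3.1(a) extends our inequality to all $g\in G$. Applying it to $\phi$ at
$g$ and to $\psi$ at $\phi(g)$, we obtain, in each coordinate,
\begin{equation}\label{both}
h(g)\leq P\,h(\phi(g))+O(1),\qquad h(\phi(g))\leq P'h(g)+O(1).
\end{equation}

It follows that $a\leq PP'a+O(1)$ for all $a\in\Z^r$. A linear function that is
bounded above is zero, so $PP'$ is the identity. Mutually inverse nonnegative
matrices map the positive orthant onto itself, and so they permute its extreme
rays. Since its rows sum to $1$, the matrix $P'$ is a permutation $\sigma$, and
$P=\sigma^{-1}$. The two inequalities (\ref{both}) now give the lemma. \done

\subsection{Maps of the unipotent groups}

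\stmt{Lemma 3.3(a).}{The quasi-isometry $\phi$ is a bounded distance from a
product map $(f_\infty,f_p,\sigma)$ in which $f_\infty$ and $f_p$ are
bijections.}

\pf After a bounded change in the last coordinate of $\phi$, we may assume that
$h\circ\phi=\sigma\circ h$. Given $g=(u,v,a)$, consider the ray
$g_m=(u,v,a-m\one)$ for $m\geq0$. Consecutive points of the ray are a bounded
distance apart, and so are their images. Since $\sigma\one=\one$, formula
(\ref{scale}) gives
$$d_{\sigma a}\big(\phi_\infty(g_m),\phi_\infty(g_{m+1})\big)=O(p^{-m}).$$
Hence $\phi_\infty(g_m)$ converges, and the limit is a bounded
$d_{\sigma a}$-distance from $\phi_\infty(g)$.

Suppose that $g'=(u,v',a')$ has the same real coordinate as $g$. On $\U(\Qp)$
we have $d_{a-m\one}=p^{-m}d_a$, so the distance from $g_m$ to $g'_m$ has a
bound independent of $m$. Therefore
$d_{\sigma a}(\phi_\infty(g_m),\phi_\infty(g'_m))\to0$. So the limit depends
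only on $u$, and we call it $f_\infty(u)$.

The same argument with the two fields exchanged, using the rays
$(u,v,a+m\one)$, produces a point $f_p(v)$ at bounded $d_{\sigma a}$-distance
from $\phi_p(g)$. Thus $\phi(g)$ is near $(f_\infty(u),f_p(v),\sigma a)$.

Finally, the product maps obtained from $\phi$ and $\psi$ are mutually inverse
by Lemma 2(a). \done

From now on we take $\phi$ to be this product map.

\stmt{Lemma 3.3(b).}{Let $f$ be $f_\infty$ or $f_p$. Then
$f(uU_i)=f(u)U_{\sigma(i)}$ for all $u$ and $i$.}

\pf On the hyperplane $\{a\in\Z^r\mid a_i=0\}$, the sum $a_j+\dots+a_{l-1}$
takes every integer value unless $(j,l)=(i,i+1)$. Hence, for fixed $u$ and
$u'$,
$$u'\in uU_i\quad\Longleftrightarrow\quad\sup_{a_i=0}d_a(u,u')<\infty .$$
By Lemma 1.2(a), the condition on the right holds if and only if
$\sup_{a_i=0}d_{\sigma a}(f(u),f(u'))<\infty$. This in turn says that
$f(u')\in f(u)U_{\sigma(i)}$. \done

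\subsection{Bijections that preserve root cosets}

The rest of the proof is algebra.

\stmt{Lemma 3.4(a).}{Let $f$ be a bijection of $\mathbf{U_3}(k)$ such that
$f(1)=1$ and $f(uU_i)=f(u)U_i$ for all $u$ and for $i=1,2$. Then $f$ is
conjugation by a diagonal matrix.}

\pf Write $(x,y,z)$ for the matrix with these entries in positions $(1,2)$,
$(2,3)$ and $(1,3)$. The cosets $uU_1$ are the level sets of $(y,z)$, and we
view them as the points of the plane $k^2$. The cosets $uU_2$ are the level
sets of $(x,z-xy)$, and we view them as the nonvertical lines, given by slope
and intercept. A point lies on a line exactly when the two cosets meet. So $f$
permutes the points and the nonvertical lines, and it preserves incidence in
both directions.

Distinct lines have the same slope exactly when they share no point. Distinct
points have the same $y$-coordinate exactly when they share no nonvertical
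line. Hence
$$f(x,y,z)=\big(\xi(x),\eta(y),\gamma(y,z)\big)$$
for some functions with $\xi(0)=\eta(0)=\gamma(0,0)=0$. Let
$\zeta(z)=\gamma(0,z)$. The matrices $(x,y,z)$ and $(x,0,z-xy)$ lie in the same
coset of $U_2$, so
$$\gamma(y,z)-\xi(x)\eta(y)=\zeta(z-xy).$$
Setting $x=0$ gives $\gamma(y,z)=\zeta(z)$, so $\xi$, $\eta$ and $\zeta$ are
bijections. Setting $z=xy$ gives $\xi(x)\eta(y)=\zeta(xy)$. The displayed
equation now says that $\zeta$ is additive. Therefore
$$\xi/\xi(1)=\eta/\eta(1)=\zeta/\zeta(1)$$
is a field automorphism of $k$.

It is classical that such an automorphism is the identity. Indeed, it fixes
$\mathbb{Q}$, and it is continuous: in $\R$ it preserves the set of squares,
and in $\Qp$ it preserves
$\Z_p=\{x\mid 1+p^3x^4\text{ is a square}\}$. We conclude that
$f(x,y,z)=(cx,\,c'y,\,cc'z)$ for some nonzero $c$ and $c'$. \done

\stmt{Lemma 3.4(b).}{Let $n\geq3$. Let $f$ be a bijection of $\U(k)$, and let
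$\sigma$ be a permutation such that $f(uU_i)=f(u)U_{\sigma(i)}$ for all $u$ and
$i$. Then $\sigma$ is the identity or the reversal $\sigma_0$. In the first
case, there is a $\beta\in\Bb(k)$ with $f(u)=\beta\cdot u$ for all $u$.}

\pf After a left translation, we may assume that $f(1)=1$. Then
$f(U_iU_j)=U_{\sigma(i)}U_{\sigma(j)}$. The sets $U_iU_j$ and $U_jU_i$ differ
exactly when $|i-j|=1$. So $\sigma$ preserves adjacency in $\{1,\dots,r\}$,
which proves the first claim.

Suppose that $\sigma$ is the identity, and define $\lambda_i(u,s)\in k$ by
$$f\big(u\,x_i(s)\big)=f(u)\,x_i\big(\lambda_i(u,s)\big).$$
We will show that $\lambda_i(u,s)$ is linear in $s$, and that it does not
change when $u$ is replaced by $u\,x_j(t)$.

If $|i-j|\leq1$, then $U_i$ and $U_j$ lie in a subgroup
$H=\langle U_l,U_{l+1}\rangle\cong\mathbf{U_3}(k)$, because $n\geq3$. The
hypothesis gives $f(uH)=f(u)H$, and Lemma 3.4(a) applies to the bijection
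$w\mapsto f(u)^{-1}f(uw)$ of $H$. So there is a $c\neq0$ with
$\lambda_i(uw,s)=cs$ for all $w\in H$. This gives linearity, as well as
invariance under $U_j$.

If $|i-j|\geq2$, then $u\,x_i(s)x_j(t)=u\,x_j(t)x_i(s)$. Apply $f$ to both
sides and compare the $(i,i+1)$ entries. The result is
$\lambda_i(u,s)=\lambda_i(u\,x_j(t),s)$.

The $U_j$ generate $\U(k)$, so $\lambda_i(u,s)=c_is$ for nonzero constants
$c_i$. By induction on word length in the $U_i$, the map $f$ is conjugation by
the diagonal element that scales each $U_i$ by $c_i$. \done

\subsection{Proof of Theorem A}

By Lemma 3.3(a), each class in $\QI(G)$ contains a bijective product map
$(f_\infty,f_p,\sigma)$. By Lemmas 3.3(b) and 3.4(b), $\sigma$ is the identity
or $\sigma_0$. After composing with $\Theta$ if necessary, we may assume that
it is the identity. The same two lemmas then show that the map has the form
(\ref{action}). So the embedding $\Lambda\to\QI(G)$ of Lemma 2(b) is onto, and
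(\ref{model}) completes the proof. \done

\section{Remarks on the case $n=2$}

Section 1, Lemma 2(a) and Sections 3.1--3.3 do not use the assumption $n\geq3$.
When $n=2$, they show that each class in $\QI(G)$ contains exactly one product
map, given by bijections $f_\infty$ of $\R$ and $f_p$ of $\Qp$. In this case
$d_a(s,s')=|p|^{-a}|s-s'|$. By Lemma 1.2(a), such a product map and its inverse
both send bounded steps to bounded steps exactly when $f_\infty$ and $f_p$ are
bilipschitz. This is Theorem C.

So Theorems A and C have a common proof as far as Section 3.4. The
quasi-isometry group becomes small once there are two adjacent simple roots,
because their cosets form the points and lines of a plane.

\begin{thebibliography}{99}

\bibitem{AB} P. Abramenko and K. S. Brown, \emph{Buildings: Theory and
Applications}. Graduate Texts in Mathematics 248, Springer, 2008.

\bibitem{CCDEM} A. \v{C}ap, M. Cowling, F. De Mari, M. Eastwood and
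R. McCallum, \emph{The Heisenberg group, $\mathrm{SL}(3,\R)$, and rigidity}.
In Lect. Notes Ser. Inst. Math. Sci. Natl. Univ. Singap. 12, World Scientific,
2007.

\bibitem{CH} Y. Cornulier and P. de la Harpe, \emph{Metric Geometry of Locally
Compact Groups}. EMS Tracts in Mathematics 25, 2016.

\bibitem{CDKR} M. Cowling, F. De Mari, A. Kor\'anyi and H. M. Reimann,
\emph{Contact and conformal maps in parabolic geometry. I}. Geom. Dedicata 111
(2005), 65--86.

\bibitem{FM1} B. Farb and L. Mosher, \emph{A rigidity theorem for the solvable
Baumslag-Solitar groups}. With an appendix by D. Cooper. Invent. Math. 131
(1998), 419--451.

\bibitem{FM2} B. Farb and L. Mosher, \emph{On the asymptotic geometry of
abelian-by-cyclic groups}. Acta Math. 184 (2000), 145--202.

\bibitem{HR} B. Hughes and A. Ranicki, \emph{Ends of Complexes}. Cambridge
Tracts in Mathematics 123, Cambridge University Press, 1996.

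\bibitem{KL} B. Kleiner and B. Leeb, \emph{Rigidity of quasi-isometries for
symmetric spaces and Euclidean buildings}. Publ. Math. IH\'ES 86 (1997),
115--197.

\bibitem{KMX} B. Kleiner, S. M\"uller and X. Xie, \emph{Rigidity of flag
manifolds}. arXiv:2201.01648.

\bibitem{Ly} T. Lyons, \emph{Differential equations driven by rough signals}.
Rev. Mat. Iberoamericana 14 (1998), 215--310.

\bibitem{Mo} L. Mosher, \emph{Homology and dynamics in quasi-isometric rigidity
of once-punctured mapping class groups}. arXiv:math/0308065.

\bibitem{St} K.-T. Sturm, \emph{Probability measures on metric spaces of
nonpositive curvature}. Contemp. Math. 338 (2003), 357--390.

\bibitem{Wh} K. Whyte, \emph{Coarse bundles}. arXiv:1006.3347.

\bibitem{Wo} K. Wortman, \emph{A finitely-presented solvable group with a small
quasi-isometry group}. Michigan Math. J. 55 (2007); arXiv:math/0507191.

\end{thebibliography}

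\end{document}
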